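\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{adef}{Definition}

\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\bonus}{bonus}
\DeclareMathOperator{\Emb}{\#Emb}
\DeclareMathOperator{\Sub}{\#Sub}
\newcommand{\paramcount}[1]{\textup{\textbf{p-\#}\textsc{#1}}}
\newcommand{\paramdec}[1]{\textup{\textbf{p-}\textsc{#1}}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A treewidth dichotomy for approximately counting uncoloured twin-free subgraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
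\maketitle

\begin{abstract}
Arvind and Raman showed that the copies of a pattern graph in a large host graph can be counted approximately in fixed parameter time whenever the patterns have bounded treewidth. Meeks proved a converse for the multicolour problem and left the uncoloured problem open. We prove the converse in the uncoloured setting for every recursively enumerable class of bounded-degree patterns in which no two vertices have the same neighbourhood. If such a class has unbounded treewidth, then it is W[1]-hard to estimate the number of copies even to within a polynomial factor, and it is also hard to sample a copy almost uniformly. No closure property of the class is required. The proof tolerates repeated neighbourhoods provided that large treewidth survives away from them, and it also gives a dichotomy for all hereditary pattern classes that exclude an induced star.
\end{abstract}

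\section{Introduction}

A basic task in parameterised counting is to determine how often a small pattern occurs in a large graph. Each class $\cC$ of patterns gives rise to the following problem.

\begin{quote}
\paramcount{Sub}$(\cC)$\\
\textit{Input:} A graph $G$ and a graph $H\in\cC$.\\
\textit{Parameter:} $|H|$.\\
\textit{Question:} How many subgraphs of $G$ are isomorphic to $H$?
\end{quote}

Curticapean and Marx \cite{CM} showed that this problem can be solved exactly in fixed parameter time only when $\cC$ has bounded vertex-cover number, unless FPT $=$ \#W[1]. Much more is possible if an estimate suffices: Arvind and Raman \cite{AR} gave a fixed parameter tractable randomised approximation scheme (FPTRAS) for every class of bounded treewidth.

Meeks \cite{Meeks} asked whether algorithms of this kind really need bounded treewidth. She proved that they do in the \emph{multicolour} setting, where the host is vertex-coloured and only copies that use every colour are counted. For the uncoloured setting she proposed to obtain the same classification from a conjecture about the decision problem, which extends one of Grohe \cite{Grohe}. Hardness of decision has been difficult to establish even for individual families, such as complete bipartite graphs \cite{LinBiclique} or grids and walls \cite{CGL}.

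We attack the counting question directly, and answer it for a wide range of pattern classes. Call a graph \emph{twin-free} if no two of its vertices have the same open neighbourhood. Our complexity assumption is the usual one in this area, that W[1] differs from FPT even for randomised algorithms (see Section \ref{sec:complexity}).

\begin{thm}\label{thm:intro}
Assume that W[1] differs from randomised FPT. Let $\cC$ be a recursively enumerable class of twin-free graphs of bounded maximum degree. Then \paramcount{Sub}$(\cC)$ admits an FPTRAS if and only if $\cC$ has bounded treewidth.
\end{thm}

The patterns may be bipartite, disconnected or highly irregular, and they may be arbitrarily large compared with their treewidth. The class need not be closed under any operation. We in fact prove more, in the following four respects.
\begin{enumerate}
\item The lower bound comes from a deterministic reduction, and it excludes approximation to within any fixed power of the order of the host.
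\item Twins are allowed, provided that the treewidth remains unbounded after deleting all vertices within a certain constant distance of them.
\item Almost uniform sampling of copies is intractable under the same conditions.
\item For hereditary classes that exclude an induced star, the dichotomy holds with no assumption on twins or degrees.
\end{enumerate}
We do not classify all pattern classes. Our method does not handle vertices of unbounded degree, or bounded-degree patterns whose treewidth disappears when the surroundings of the twins are deleted. It gives no lower bound for the decision problem.

Section \ref{sec:prelim} contains the definitions and the two published theorems on which the reduction relies. Section \ref{sec:landscape} reviews earlier work and outlines the method. The proofs are in Section \ref{sec:new}, and Section \ref{sec:future} discusses the cases that remain.

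\section{Preliminaries}\label{sec:prelim}

We first fix notation, and then recall what we need from parameterised complexity.

\subsection{Notation and Definitions}

\subsubsection*{Graphs, twins and embeddings}

Graphs are finite and simple. We write $|H|$ for the number of vertices of $H$, $\omega(H)$ for its clique number, $\tw(H)$ for its treewidth, and $[k]$ for $\{1,\dots,k\}$. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$. Without a subscript, neighbourhoods and degrees refer to the pattern $H$. Two sets of vertices \emph{touch} if they intersect or are joined by an edge.

A vertex is \emph{twinned} if some other vertex has the same open neighbourhood. We write $H^{[\rho]}$ for the graph obtained from $H$ by deleting every vertex at distance at most $\rho$ from a twinned vertex. Thus $H^{[\rho]}=H$ when $H$ is twin-free.

An \emph{embedding} of $H$ in $G$ is an injective map $V(H)\to V(G)$ that takes edges to edges. The number $\Emb(H,G)$ of embeddings and the number $\Sub(H,G)$ of copies satisfy $\Emb(H,G)=\aut(H)\cdot\Sub(H,G)$, where $\aut(H)$ is the number of automorphisms of $H$.

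\subsubsection*{Torsos}

Let $J$ be an independent set in $H$. The \emph{torso} $T_J$ is the graph on $A_J=V(H)\setminus J$ in which two vertices are adjacent if they are adjacent in $H$ or have a common neighbour in $J$. For each $u\in J$, the set $N(u)$ is a clique in $T_J$. If $H$ has maximum degree at most $\Delta$, then $T_J$ has maximum degree at most $\Delta^2$.

For $v\in A_J$, let $\mu_J(v)$ be the largest size of a subset of $N(v)\cap J$ whose members all have the same neighbourhood; if $N(v)\cap J$ is empty we put $\mu_J(v)=1$. In a twin-free graph, $\mu_J$ is identically $1$.

\subsubsection*{Induced minors}

A graph $Q$ is an \emph{induced minor} of $\Gamma$ if there are disjoint connected sets $W_q\subseteq V(\Gamma)$, one for each $q\in V(Q)$, such that distinct sets $W_q$ and $W_{q'}$ touch exactly when $qq'\in E(Q)$.

\begin{thm}[Korhonen \cite{Korhonen}]\label{thm:korhonen}
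There is a computable function $w$ such that every graph of maximum degree at most $d$ and treewidth at least $w(t,d)$ contains the $t\times t$ grid as an induced minor.
\end{thm}

\subsection{Parameterised Counting Complexity}\label{sec:complexity}

We use the terminology of \cite{FG}. An \emph{fpt-algorithm} runs in time $f(k)n^{O(1)}$ on inputs of size $n$ with parameter $k$, for some computable $f$. An FPTRAS is a randomised algorithm which, given $\epsilon,\delta\in(0,1)$, returns a value within a factor $1\pm\epsilon$ of the correct count with probability at least $1-\delta$, in time $f(k)$ times a polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$.

The problem \paramdec{Clique} asks whether $\omega(G)\ge k$, with $k$ as the parameter; it is W[1]-complete. The assumption that \emph{W[1] differs from randomised FPT} means that it has no randomised fpt-algorithm with bounded error. Our reduction starts from a version of this problem with a gap.

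\begin{thm}[Lin \cite{LinGap}]\label{thm:lin}
There is an fpt-algorithm that transforms an instance of \paramdec{Clique} into a pair $(G,k)$, with $k$ bounded by a computable function of the original parameter, such that $\omega(G)\ge k$ for yes-instances and $\omega(G)<k/2$ for no-instances.
\end{thm}

Taking $m$ disjoint copies of $G$ and adding all edges between different copies multiplies the clique number by $m$. We may therefore assume in Theorem \ref{thm:lin} that $k$ exceeds any prescribed constant.

\section{The Complexity Landscape}\label{sec:landscape}

We now describe the closest earlier results and explain how our argument relates to them.

\subsection{Existing results}

For patterns of bounded treewidth, a copy can be found in fixed parameter time \cite{PV,AYZ}, and the copies can be counted approximately.

\begin{thm}[Arvind and Raman \cite{AR}]\label{thm:ar}
If $\cC$ has bounded treewidth, then \paramcount{Sub}$(\cC)$ admits an FPTRAS.
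\end{thm}

Jerrum and Meeks \cite{JM} extended this to monotone properties whose minimal graphs have bounded treewidth. In the multicolour setting, Meeks \cite{Meeks} proved the matching lower bound for uniformly monotone properties, and Dell, Lapinskas and Meeks \cite{DLM} showed that approximate counting reduces to decision in general. For \emph{exact} counting, colours can be removed by inclusion--exclusion. This does not work for approximation, since the colourful copies may form a negligible fraction of all copies.

Lower bounds for uncoloured approximate counting have mostly been inherited from the decision problem. Decision is W[1]-hard when the homomorphic cores of the patterns have unbounded treewidth \cite{Grohe}, but this says nothing about bipartite patterns. Lin \cite{LinBiclique} settled the case of complete bipartite graphs. Chen, Grohe and Lin \cite{CGL} proved hardness for patterns that have suitable rigid skeletons, and verified this condition for the classes of all grids and of all walls.

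Bulatov and \v{Z}ivn\'y \cite{BZ} proved a lower bound that is specific to counting. They ruled out an FPTRAS for counting homomorphisms from any class containing all \emph{fan-grids}, which are grids with arbitrarily many leaves attached at twelve particular vertices. Their argument needs these graphs themselves to be present, and not merely as minors.

\subsection{Methods}

The standard reductions from \paramdec{Clique} \cite{Grohe,Meeks} cut a grid minor of $H$ into pieces, and put into the host one copy of each piece for every possible choice of a few vertices of the input graph. We do the same, using the row and column constraints of Marx's grid tiling problem \cite{Marx}. As in the gadgets of \cite{CM} and the frames of \cite{CGL}, the rest of the pattern appears in the host only once. As in \cite{BZ}, we favour the intended embeddings by replacing some vertices with large sets.

The difficulty is that an uncoloured embedding can use a fragment of one copy of a piece, then a fragment of another, and so on. Each fragment may multiply the number of embeddings by a power of $n$, and the number of fragments is limited only by $|H|$. The host, however, must have size $f(k)n^{O(1)}$, so a single enlarged vertex provides a factor of only $n^{O(1)}$. We therefore need a penalty proportional to the number of fragments, from which the intended embedding is entirely exempt. There are three steps.

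First, we enlarge the vertices of an independent set $I$, and use the sizes of the resulting classes to give weights to all the other vertices. An embedding is free to send a different independent set into the large classes. We deal with this by choosing $I$ to maximise the very expression that later appears in our upper bound.

Secondly, we choose weights whose total, over the image of any embedding, equals a quantity depending only on the torso of the pattern plus a sum of non-negative errors. The errors detect every vertex that has the wrong degree or omits a compulsory edge.

Thirdly, we arrange the pieces so that each weight is carried by a class that an embedding cannot profitably use several times. Here we apply Theorem \ref{thm:korhonen} to an auxiliary graph on $I$.

\section{New results}\label{sec:new}

Throughout this section $\Delta\ge3$ is fixed, and $H$ is a graph of maximum degree at most $\Delta$. We use the constants
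\[
D=\Delta^2,\qquad \chi=\Delta^2(D+1)+1,\qquad r=2\chi+3,\qquad s=2(\Delta D)^{\chi},\qquad \rho=16r+3,
\]
together with the increasing sequence
\begin{gather*}
M_1=56D+2,\qquad M_2=(s+2)M_1+7,\qquad M_3=7D^2M_2+M_1,\\
M_4=\Delta M_3+2s,\qquad M_5=\Delta M_4+M_3+2\Delta D^2M_2+1.
\end{gather*}
All of these depend only on $\Delta$.

We call a class $\cC$ \emph{$\Delta$-wide} if, for every $t$, it contains a graph $H$ of maximum degree at most $\Delta$ with $\tw(H^{[\rho]})\ge t$. Our main result, Theorem \ref{thm:main}, applies to every recursively enumerable $\Delta$-wide class.

Every class of twin-free graphs with maximum degree at most $\Delta$ and unbounded treewidth is $\Delta$-wide. For instance, a graph of minimum degree at least two with no $4$-cycle is twin-free, so we cover subdivided walls with any choice of path lengths. A few twins do no harm: if $H$ has $q$ twinned vertices, then $\tw(H^{[\rho]})\ge\tw(H)-q\Delta^{\rho+1}$.

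We prepare the pattern in Section \ref{sec:layout}, build the host in Section \ref{sec:construction} and count embeddings in Section \ref{sec:analysis}. The complexity results follow in Section \ref{sec:results}.

\subsection{Graphs with induced grid minors}\label{sec:layout}

For an independent set $J$ of $H$, define
\begin{align*}
\Psi(J)&=\sum_{v\in A_J}\deg_{T_J}(v)\bigl(2D+1-\deg_{T_J}(v)\bigr),\\
\val(J)&=\sum_{u\in J}\bigl(M_5-M_4\deg(u)\bigr)+M_3\sum_{v\in A_J}\mu_J(v)-M_2\Psi(J).
\end{align*}
Fix an independent set $I$ that maximises $\val$. We call its elements \emph{multipliers}, and we write $A=A_I$, $T=T_I$ and $d(p)=\deg_T(p)$.

\begin{lma}\label{lma:dominating}
Every vertex of $A$ has a neighbour in $I$.
\end{lma}
\begin{proof}
Suppose that $v\in A$ has none, and add $v$ to $I$. The first sum in $\val$ increases by at least $M_5-\Delta M_4$. The second sum loses the term $\mu_I(v)=1$, and none of its other terms decreases. In the torso, only the vertices of $N(v)$ can change degree. Since each term of $\Psi$ lies between $0$ and $2D^2$, the value of $\Psi$ increases by at most $2\Delta D^2$. By the choice of $M_5$, the value of $\val$ increases by at least $1$, which is a contradiction.
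\end{proof}

Let $k\ge2$. The elements of $[k]^2$ are called \emph{cells}. A \emph{link} is either a pair $\{(i,j),(i,j+1)\}$ of cells, said to lie in row $i$, or a pair $\{(i,j),(i+1,j)\}$, said to lie in column $j$. There are $2k(k-1)$ links. Each cell will later store two vertices of the input graph. The next definition specifies which cells are visible from each vertex of $A$.

\begin{adef}
A \emph{$k$-layout} consists of a \emph{scope} $S(p)\subseteq[k]^2$ and a multiplier $u(p)\in N(p)$ for every $p\in A$, vertices $a_c,z_c\in A$ for every cell $c$, and a vertex $b_e\in A$ for every link $e$. Writing $F=\{p\in A:S(p)=\emptyset\}$, we require the following.
\begin{enumerate}
\item[(L1)] Every scope has at most $s$ elements. If $pq\in E(T)$, then $S(p)\subseteq S(q)$ or $S(q)\subseteq S(p)$.
\item[(L2)] We have $S(q)\subseteq S(p)$ for all $q\in N(u(p))$. Exactly $\mu_I(p)$ multipliers have neighbourhood $N(u(p))$, and $\mu_I(p)=1$ whenever $p\notin F$.
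\item[(L3)] We have $S(a_c)=\{c\}$. If $c\in S(p)$, then $T$ contains a path from $p$ to $a_c$ on which the scope of each vertex contains the scope of the next.
\item[(L4)] We have $S(b_e)=e$, and $b_e$ has a neighbour in $T$ with scope $\{c\}$ for some $c\in e$.
\item[(L5)] We have $z_c\in F$. Every neighbour of $z_c$ in $T$ has scope $\emptyset$ or $\{c\}$, and at least one has scope $\{c\}$.
\end{enumerate}
\end{adef}

\begin{lma}\label{lma:layout}
If $\tw(H^{[\rho]})\ge(\Delta+1)\chi^{2r}\bigl(w(3k,\chi^{2r+1})+1\bigr)$, then a $k$-layout exists.
\end{lma}
\begin{proof}
Let $\Gamma$ be the graph on $I$ in which distinct multipliers $u,u'$ are adjacent when $N(u)$ and $N(u')$ touch in $T$. Its maximum degree is at most $\Delta^2(D+1)=\chi-1$. Multipliers that are adjacent in $\Gamma$ are at distance at most $4$ in $H$. Call a multiplier \emph{bad} if it has a common neighbour with some twinned vertex (possibly itself).

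\medskip\noindent\emph{Step 1: a grid whose branch sets contain large balls.}
Choose a maximal set of \emph{centres} in $\Gamma$ at pairwise distance greater than $2r$. Assign each multiplier to its nearest centre, breaking ties by a fixed order on the centres. This partitions $I$ into connected \emph{parts}. Each part contains the ball of radius $r$ about its centre and lies within the ball of radius $2r$, so it has at most $\chi^{2r}$ elements. Form $\Gamma'$ from $\Gamma$ by deleting every part that contains a bad multiplier and contracting each remaining part. The maximum degree of $\Gamma'$ is at most $\chi^{2r+1}$.

Let $v$ be a vertex of $H^{[\rho]}$. The set $N[v]\cap I$ is non-empty by Lemma \ref{lma:dominating}, and it is a clique in $\Gamma$. None of its elements lies in a deleted part, as otherwise $v$ would be within distance $1+16r+2=\rho$ of a twinned vertex. Moreover, if $vv'$ is an edge of $H^{[\rho]}$, then $(N[v]\cup N[v'])\cap I$ is a clique in $\Gamma$. Now take a tree decomposition of $\Gamma'$, and replace each part by those vertices of $H^{[\rho]}$ that lie in the closed neighbourhood of one of its multipliers. The preceding observations show that the result is a tree decomposition of $H^{[\rho]}$. Hence
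\[
\tw(H^{[\rho]})+1\le(\Delta+1)\chi^{2r}(\tw(\Gamma')+1).
\]
By Theorem \ref{thm:korhonen}, the $3k\times3k$ grid is an induced minor of $\Gamma'$. Undoing the contractions, we obtain disjoint connected sets $W_{x,y}\subseteq I$, for $x,y\in[3k]$, which touch in $\Gamma$ exactly as the grid prescribes. Each is a union of parts and contains no bad multiplier.

\medskip\noindent\emph{Step 2: multipliers for the cells and links.}
For a cell $c=(i,j)$, define its \emph{body}, \emph{stub} and \emph{square} to be, respectively,
\[
W_{3i-2,3j-2}\cup W_{3i-2,3j-1}\cup W_{3i-1,3j-2},\qquad W_{3i-1,3j-1},
\]
and the union of these two sets. The \emph{block} of the link $\{(i,j),(i,j+1)\}$ is $W_{3i-2,3j}$, and that of $\{(i,j),(i+1,j)\}$ is $W_{3i,3j-2}$. No two squares touch, and no two blocks touch. The block of a link touches the bodies of its two cells, and it touches no other square.

Choose a centre $u_c^*$ in the stub of $c$, so that the ball of radius $r$ about $u_c^*$ lies in the stub. Delete $N_\Gamma[u_c^*]$ from the square of $c$, and let $I_c^0$ be the component of what remains that contains the body. As the square is connected, $I_c^0$ contains a multiplier at distance exactly $2$ from $u_c^*$.

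For each link $e=\{c,c'\}$, take a shortest path in $\Gamma$ from $I_c^0$ to $I_{c'}^0$ whose internal vertices lie in the block of $e$. It has at least one internal vertex. Let $u_e$ be the last of these, and add the others to $I_c^0$; by minimality, none of the added vertices is adjacent to $I_{c'}^0$. Let $I_c$ denote the set that results from $I_c^0$ once all links have been treated. Then:
\begin{itemize}
\item the sets $I_c$ are connected in $\Gamma$, and no two of them touch;
\item the multipliers $u_e$ are pairwise non-adjacent, and $u_e$ is adjacent to $I_c$ exactly when $c\in e$.
\end{itemize}

\medskip\noindent\emph{Step 3: scopes in the core.}
Put $X_c=\bigcup_{u\in I_c}N(u)$. These sets are connected in $T$, and no two of them touch in $T$. For $e=\{c,c'\}$, put $L_e=N(u_e)\setminus(X_c\cup X_{c'})$.

The clique $N(u_e)$ touches both $X_c$ and $X_{c'}$, but it can intersect at most one of them and is contained in neither. So $L_e$ is non-empty. It is joined to $X_c$ by an edge: this is clear if $N(u_e)$ meets $X_c$, and otherwise some vertex of $N(u_e)$ is adjacent to $X_c$, and that vertex cannot lie in $X_{c'}$. Similarly $L_e$ is joined to $X_{c'}$. It touches no other set $X_{c''}$ or $L_{e'}$.

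The union of all the sets $X_c$ and $L_e$ is the \emph{core}. Give each $p\in X_c$ the scope $\{c\}$, and let $u(p)$ be any neighbour of $p$ in $I_c$. Give each $p\in L_e$ the scope $e$, and let $u(p)=u_e$. Choose $a_c\in X_c$ arbitrarily, and choose $b_e\in L_e$ with a neighbour in $X_c$, where $c\in e$.

\medskip\noindent\emph{Step 4: the remaining scopes.}
Call a multiplier \emph{free} if its neighbourhood is disjoint from the core. Give the empty scope to every vertex $p$ that has a free neighbour, and let $u(p)$ be such a neighbour.

Every twinned multiplier is free, because the core is covered by neighbourhoods of multipliers that are not bad. So if $\mu_I(p)\ge2$, then $p$ has just received the empty scope, and we may take $u(p)$ from a set of $\mu_I(p)$ neighbours of $p$ in $I$ with equal neighbourhoods. If $\mu_I(p)=1$, then any choice of $u(p)$ satisfies the second sentence of (L2).

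Properly colour $\Gamma$ with the colours $1,\dots,\chi$, and treat the colours in order. In round $i$, for each multiplier $u$ of colour $i$, let $U$ be the set of vertices of $N(u)$ that have no scope at the start of the round. If $U\ne\emptyset$, set $u(p)=u$ for all $p\in U$. Give all these vertices the same scope, namely the union of the scopes already assigned to vertices adjacent to $U$ in $T$. This scope is non-empty, since $u$ is not free and $N(u)$ is a clique. The sets $U$ treated in a single round do not touch each other. By Lemma \ref{lma:dominating}, every vertex of $A$ eventually receives a scope.

Each set $U$ is a clique with at most $\Delta D$ neighbours, and its scope contains the scope of every earlier neighbour. Induction on $i$ therefore gives the following facts about a vertex $p$ treated in round $i$.
\begin{itemize}
\item $|S(p)|\le2(\Delta D)^i$.
\item For each $c\in S(p)$, there is a path of length at most $2i$ in $T$ from $p$ to a core vertex whose scope contains $c$, along which the scopes are non-increasing.
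\end{itemize}
Together with Step 3, this proves (L1), (L3) and (L4). For (L2), note that every vertex of $N(u)\setminus U$ is an earlier neighbour of $U$; the choices of $u(p)$ made before the first round satisfy (L2) directly.

\medskip\noindent\emph{Step 5: the vertices $z_c$.}
No multiplier in $N_\Gamma[u_c^*]$ was used to define the core. Hence $u_c^*$ is free, and $N(u_c^*)\subseteq F$. As $I_c$ contains a multiplier at distance $2$ from $u_c^*$, there is a walk of length at most $3$ in $T$ from $N(u_c^*)$ to $X_c$. Let $z_c$ be the last vertex of this walk that lies in $F$. It has a neighbour outside $F$.

Let $q\notin F$ be any neighbour of $z_c$ in $T$. Each cell in $S(q)$ belongs to the scope of some core vertex $p$ within distance $3+2\chi=r$ of $N(u_c^*)$ in $T$. Take a path of this length or less from $N(u_c^*)$ to $p$, and choose a multiplier adjacent to each internal vertex. This shows that $u(p)$ is within distance $r$ of $u_c^*$ in $\Gamma$. So $u(p)$ lies in the stub of $c$, which forces $p\in X_c$. Thus $S(q)=\{c\}$, and (L5) holds.
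\end{proof}

\subsection{Construction}\label{sec:construction}

Fix a $k$-layout, and let $G$ be a graph with $n\ge2$ vertices. We define a host graph $G^*$.

\subsubsection*{Weights}

For each edge $pq$ of $T$, put
\[
\gamma(p,q)=2D+1-d(p)-d(q),\qquad
\theta(p,q)=\begin{cases}2&\text{if }S(q)\subsetneq S(p),\\ 1&\text{if }S(q)=S(p),\\ 0&\text{if }S(q)\supsetneq S(p).\end{cases}
\]
Then $\gamma(p,q)\ge1$, and (L1) gives $\theta(p,q)+\theta(q,p)=2$. The \emph{charge} of $p\in A$ is
\[
h(p)=d(p)^2+\sum_{q\in N_T(p)}\theta(p,q)\gamma(p,q).
\]
Its \emph{cost} $\kappa(p)$ is $M_2h(p)$, with two exceptions: $\kappa(a_c)=M_2h(a_c)+M_1$ for each cell $c$, and $\kappa(b_e)=M_2h(b_e)-7$ for each link $e$. Since $h(p)\le7D^2$ and $h(b_e)\ge1$, we have $0\le\kappa(p)\le M_3$ for all $p$. Put
\[
\bonus(p)=\begin{cases}M_3&\text{if }p\in F,\\ M_3-\kappa(p)&\text{otherwise.}\end{cases}
\]
A multiplier $u$ \emph{sponsors} $p$ if $N(u)=N(u(p))$. Define
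\[
\rate(u)=M_5-M_4\deg(u)+\sum_{p\,:\,u\text{ sponsors }p}\bonus(p),
\qquad E^*=\sum_{u\in I}\rate(u).
\]
Every rate is an integer between $1$ and $M_5+\Delta M_3$.

We extend scopes to multipliers by setting $S(u)=\bigcup_{p\in N(u)}S(p)$. As $N(u)$ is a clique in $T$, condition (L1) shows that $S(u)$ is the scope of one of the neighbours of $u$, unless $u$ has none. By (L2),
\begin{equation}\label{eq:sponsor}
S(u)=S(p)\quad\text{whenever $u$ sponsors $p$.}
\end{equation}

\subsubsection*{The host graph}

A \emph{labelling} of a set $S$ of cells is a map $\lambda:S\to V(G)^2$ with the following properties.
\begin{itemize}
\item If $\lambda(i,j)=(x,y)$, then $x=y$ when $i=j$, and $xy\in E(G)$ when $i\ne j$.
\item If $S$ contains both cells of a link in a row, their labels have the same first entry. If it contains both cells of a link in a column, their labels have the same second entry.
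\end{itemize}
A restriction of a labelling is again a labelling, and the empty set has exactly one labelling.

The graph $G^*$ has two kinds of vertex:
\begin{itemize}
\item a vertex $(p,\lambda)$ for each $p\in A$ and each labelling $\lambda$ of $S(p)$;
\item a vertex $(u,\lambda,i)$ for each $u\in I$, each labelling $\lambda$ of $S(u)$ and each $i\in[n^{\rate(u)}]$.
\end{itemize}
We join $(p,\lambda)$ to $(q,\lambda')$ when $pq\in E(T)$ and the two labellings agree on $S(p)\cap S(q)$. We join $(u,\lambda,i)$ to $(p,\lambda|_{S(p)})$ for every $p\in N(u)$. There are no other edges. Observe that
\begin{equation}\label{eq:size}
|G^*|\le|H|\cdot n^{2s+M_5+\Delta M_3},
\end{equation}
and that the exponent here depends only on $\Delta$.

\subsection{Analysis of the construction}\label{sec:analysis}

We begin with the embeddings that the construction is intended to have.

\begin{lma}\label{lma:lower}
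If $\omega(G)\ge k$, then $\Emb(H,G^*)\ge n^{E^*}$.
\end{lma}
\begin{proof}
Let $x_1,\dots,x_k$ form a clique. Then $\lambda(i,j)=(x_i,x_j)$ is a labelling of $[k]^2$. Send each $p\in A$ to $(p,\lambda|_{S(p)})$ and each $u\in I$ to $(u,\lambda|_{S(u)},i_u)$. Every choice of the indices $i_u$ gives an embedding.
\end{proof}

Now let $\varphi$ be an arbitrary embedding of $H$ in $G^*$. Let $\pi(v)$ be the first coordinate of $\varphi(v)$, and $\lambda_v$ its second. We call $\pi:V(H)\to V(H)$ the \emph{position map} of $\varphi$, and say that $v$ is \emph{at} $\pi(v)$. Our aim is to bound the number of embeddings that have the same position map as $\varphi$.

The set $J=\pi^{-1}(I)$ is independent in $H$, since host vertices of the second kind are pairwise non-adjacent. The neighbourhood of each such host vertex is a clique, so $\varphi$ takes edges of $T_J$ to edges of $G^*$. Together with the injectivity of $\varphi$, this gives three facts.
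\begin{enumerate}
\item[(P1)] If $vv'\in E(T_J)$, then $\pi(v)\pi(v')\in E(T)$, and $\lambda_v$ and $\lambda_{v'}$ agree wherever both are defined.
\item[(P2)] If $v\in A_J$ and $q$ is a neighbour of $\pi(v)$ in $T$ with $S(q)\subseteq S(\pi(v))$, then $v$ has at most one neighbour in $T_J$ at $q$.
\item[(P3)] For each $p\in F$, there is at most one vertex at $p$.
\end{enumerate}
We say that $v$ \emph{misses} $q$ if $v$ and $q$ are as in (P2) and $v$ has no neighbour in $T_J$ at $q$. A vertex $v\in A_J$ is \emph{faulty} if it misses some $q$, or if $\deg_{T_J}(v)\ne d(\pi(v))$. We use the following counts, all of which are determined by $\pi$:
\begin{itemize}
\item $f$ is the number of faulty vertices;
\item $g$ is the number of cells $c$ with no vertex at $z_c$;
\item $m_c$ is the number of vertices at $a_c$, and $t_e$ is the number at $b_e$.
\end{itemize}

The charges were chosen to make the next lemma true.

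\begin{lma}\label{lma:charge}
We have $\sum_{v\in A_J}h(\pi(v))\ge\Psi(J)+f$. Moreover, $\sum_{p\in A}h(p)=\Psi(I)$.
\end{lma}
\begin{proof}
Write $d_v=d(\pi(v))$ and $\delta_v=\deg_{T_J}(v)$. Let $\Theta$ be the sum of $\theta(\pi(v),q)\gamma(\pi(v),q)$ over all pairs $(v,q)$ such that $v$ misses $q$. Each of these terms is at least $1$.

By (P1) and (P2), the other non-zero terms $\theta\gamma$ in the charges correspond to ends of edges of $T_J$. The two ends of an edge $vv'$ together contribute $2\gamma(\pi(v),\pi(v'))$. Hence
\begin{align*}
\sum_{v\in A_J}h(\pi(v))
&=\sum_{v\in A_J}d_v^2+\sum_{vv'\in E(T_J)}2(2D+1-d_v-d_{v'})+\Theta\\
&=\sum_{v\in A_J}\bigl(d_v^2+(2D+1)\delta_v-2d_v\delta_v\bigr)+\Theta\\
&=\Psi(J)+\sum_{v\in A_J}(\delta_v-d_v)^2+\Theta.
\end{align*}
Every faulty vertex contributes at least $1$ to the last two terms. The second statement is the same calculation with $\pi$ the identity, in which case both of these terms vanish.
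\end{proof}

We count embeddings by choosing the images of $A_J$ first and those of $J$ afterwards. The following lemma deals with the second stage, and it is here that we use the choice of $I$.

\begin{lma}\label{lma:extend}
At most $n^{E}$ embeddings with position map $\pi$ agree with $\varphi$ on $A_J$, where
\[
E=E^*-M_2(f+g)-M_1\sum_c(m_c-1)+7\sum_e(t_e-1).
\]
\end{lma}
\begin{proof}
For $u\in J$, the host vertex $\varphi(u)$ has exactly $\deg(\pi(u))$ neighbours, so $\deg(u)\le\deg(\pi(u))$. Call $u$ \emph{full} if equality holds.

If $u$ is not full, then there are at most $n^{2s+\rate(\pi(u))}$ choices for its image, and
\[
2s+\rate(\pi(u))\le2s+M_5-M_4(\deg(u)+1)+\Delta M_3=M_5-M_4\deg(u).
\]

If $u$ is full, then $\pi$ maps $N(u)$ bijectively onto $N(\pi(u))$. The images of the neighbours of $u$ therefore determine $\lambda_u$, and there are at most $n^{\rate(\pi(u))}$ choices for the image of $u$. Say that a full vertex $u$ \emph{collects from} $v\in N(u)$ if $\pi(u)$ sponsors $\pi(v)$. Then $\rate(\pi(u))$ is equal to $M_5-M_4\deg(u)$ plus the sum of $\bonus(\pi(v))$ over the vertices $v$ from which $u$ collects.

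Suppose that $u$ and $u'$ both collect from $v$. Then $N(\pi(u))=N(\pi(u'))$, and \eqref{eq:sponsor} gives $\lambda_u=\lambda_v=\lambda_{u'}$. So $\varphi(u)$ and $\varphi(u')$ have the same neighbourhood in $G^*$. As both vertices are full and $\varphi$ is injective, it follows that $N(u)=N(u')$. Consequently at most $\mu_J(v)$ vertices collect from $v$. Between them they collect at most $M_3\mu_J(v)$ if $\pi(v)\in F$, and otherwise at most
\[
\mu_J(v)\bigl(M_3-\kappa(\pi(v))\bigr)\le M_3\mu_J(v)-\kappa(\pi(v)).
\]
The number of embeddings in question is thus at most $n^{E'}$, where
\begin{equation}\label{eq:Eprime}
E'=\val(J)+M_2\Psi(J)-\sum_{v\in A_J\,:\,\pi(v)\notin F}\kappa(\pi(v)).
\end{equation}

Write $\kappa(F)=\sum_{p\in F}\kappa(p)$. Costs are non-negative, and $\kappa(z_c)\ge M_2$ because $d(z_c)\ge1$. The vertices $z_c$ are distinct by (L5). So (P3) shows that the vertices at positions in $F$ have total cost at most $\kappa(F)-M_2g$. By Lemma \ref{lma:charge}, the total cost over all of $A_J$ is at least
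\[
M_2\Psi(J)+M_2f+M_1\sum_cm_c-7\sum_et_e.
\]
Substituting these bounds into \eqref{eq:Eprime}, and using $\val(J)\le\val(I)$, we obtain
\begin{equation}\label{eq:upper}
E'\le\val(I)+\kappa(F)-M_2(f+g)-M_1\sum_cm_c+7\sum_et_e.
\end{equation}

It remains to compute $E^*$. By (L2), each $p\in A$ has exactly $\mu_I(p)$ sponsors, and this number is $1$ when $p\notin F$. Using the second part of Lemma \ref{lma:charge},
\begin{align*}
E^*&=\val(I)+M_2\Psi(I)-\sum_{p\in A\setminus F}\kappa(p)\\
&=\val(I)+\kappa(F)-M_1k^2+7\cdot2k(k-1).
\end{align*}
Comparing this with \eqref{eq:upper} gives $E'\le E$.
\end{proof}

We turn to the images of $A_J$. For a cell $c$, a \emph{$c$-component} is a component of the subgraph of $T_J$ induced by the vertices $v$ with $c\in S(\pi(v))$. By (P1), the label $\lambda_v(c)$ is constant on each $c$-component. Let $n_c$ be the number of $c$-components, and put
\[
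y_c=|n_c-1|,\qquad Y=\sum_cy_c.
\]
A link $e=\{c,c'\}$ is \emph{intact} if $n_c=n_{c'}=t_e=1$, and \emph{broken} otherwise. Let $\beta=\beta(\pi)$ be the number of broken links.

\begin{lma}\label{lma:components}
The following statements hold.
\begin{enumerate}
\item $\sum_c(m_c-1)\ge Y-(s+2)(f+g)$.
\item $\sum_e(t_e-1)\le f+8DY-\beta$.
\item The embeddings with position map $\pi$ have at most $n^{2k+2Y+\beta}$ different restrictions to $A_J$.
\item The labels used by $\varphi$ identify a clique of at least $k-\beta$ vertices in $G$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Consider a $c$-component with no faulty vertex. Starting from any of its vertices, we can follow the path given by (L3) one step at a time, since no vertex on the way misses the next position. So the component contains a vertex at $a_c$. Each faulty vertex lies in a $c$-component for at most $s$ cells $c$, and hence $\sum_cm_c\ge\sum_cn_c-sf$.

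Next, suppose that there is a vertex $v$ at $z_c$ which is not faulty. It has $d(z_c)$ neighbours in $T_J$. By (L5), fewer than $d(z_c)$ neighbours of $z_c$ lie in $F$. So (P3) implies that $v$ has a neighbour at a position outside $F$, and by (L5) this position has scope $\{c\}$. Thus $n_c\ge1$. It follows that $n_c=0$ for at most $f+g$ cells, and so $\sum_c(n_c-1)\ge Y-2(f+g)$. Combining the two inequalities gives the claim.

(2) Let $e=\{c,c'\}$, and let $f_e$ be the number of faulty vertices at $b_e$. We claim that
\begin{equation}\label{eq:link}
t_e-1\le f_e+2D(y_c+y_{c'})-\begin{cases}1&\text{if $e$ is broken,}\\0&\text{if $e$ is intact.}\end{cases}
\end{equation}
If $n_c=n_{c'}=1$, then all vertices at $b_e$ have the same labelling, and so $t_e\le1$ by injectivity. In this case \eqref{eq:link} is immediate.

Otherwise $e$ is broken and $y_c+y_{c'}\ge1$. By (L4) we may assume that $b_e$ has a neighbour $p$ in $T$ with $S(p)=\{c\}$. Each $c$-component contains at most one vertex at $p$, again by injectivity. Every vertex at $b_e$ that is not faulty is adjacent in $T_J$ to one of these vertices. Therefore
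\[
t_e\le f_e+Dn_c\le f_e+2D(y_c+y_{c'}),
\]
which proves \eqref{eq:link}. We now sum \eqref{eq:link} over all links, noting that each cell lies in at most four of them.

(3) Once $\pi$ is fixed, the restriction to $A_J$ is determined by the label $\lambda_v(c)$ on each $c$-component, for every cell $c$. This makes $2\sum_cn_c\le2k^2+2Y$ variables with values in $V(G)$. An intact link $\{c,c'\}$ has a vertex at $b_e$, which lies in both the unique $c$-component and the unique $c'$-component. The link thus forces two of the variables to be equal: first entries if it lies in a row, and second entries if it lies in a column. These equations form disjoint paths on the variables, so each removes one degree of freedom. At most
\[
2k^2+2Y-\bigl(2k(k-1)-\beta\bigr)=2k+2Y+\beta
\]
free variables remain.

(4) Call $i\in[k]$ \emph{good} if all links in row $i$ and in column $i$ are intact. At least $k-\beta$ indices are good. If $i$ is good, then each cell of row $i$ or column $i$ has a single label. The labels in row $i$ have a common first entry $x_i$. Those in column $i$ have a common second entry, and the cell $(i,i)$ shows that this is also $x_i$. For distinct good indices $i$ and $j$, the cell $(i,j)$ therefore has label $(x_i,x_j)$, and so $x_ix_j\in E(G)$.
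\end{proof}

\begin{prop}\label{prop:upper}
Fewer than $|H|^{|H|}\,n^{E^*-k}$ embeddings of $H$ in $G^*$ have more than $k/2$ broken links. Every other embedding identifies a clique of at least $k/2$ vertices in $G$.
\end{prop}
\begin{proof}
By Lemma \ref{lma:extend} and the first three parts of Lemma \ref{lma:components}, the number of embeddings with a given position map $\pi$ is at most $n^{E''}$, where
\begin{align*}
E''&=E^*-M_2(f+g)-M_1\bigl(Y-(s+2)(f+g)\bigr)+7(f+8DY-\beta)+2k+2Y+\beta\\
&\le E^*-\bigl(M_2-(s+2)M_1-7\bigr)(f+g)-(M_1-56D-2)Y+2k-6\beta\\
&=E^*+2k-6\beta.
\end{align*}
This is less than $E^*-k$ when $\beta>k/2$, and there are at most $|H|^{|H|}$ position maps. The second statement is part (4) of Lemma \ref{lma:components}.
\end{proof}

\subsection{Complexity results}\label{sec:results}

\subsubsection*{Approximate counting}

We can now prove the main result.

\begin{thm}\label{thm:main}
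Let $\Delta\ge3$, let $\cC$ be a recursively enumerable $\Delta$-wide class, and let $\alpha\ge1$ be an integer. There is a deterministic fpt-algorithm that transforms an instance of \paramdec{Clique} into a pattern $H\in\cC$, a graph $G^*$ and a positive rational number $\tau$, with $|H|$ bounded by a computable function of the original parameter, such that
\begin{enumerate}
\item $\Sub(H,G^*)\ge\tau$ for yes-instances, and
\item $\Sub(H,G^*)<\tau/|G^*|^{\alpha}$ for no-instances.
\end{enumerate}
Consequently, if W[1] differs from randomised FPT, then no randomised fpt-algorithm approximates \paramcount{Sub}$(\cC)$ to within a fixed power of the order of the host. In particular, there is no FPTRAS.
\end{thm}
\begin{proof}
Put $\eta=1+2s+M_5+\Delta M_3$. Use Theorem \ref{thm:lin} to obtain a pair $(G,k)$ with $k\ge\alpha\eta+1$. Enumerate $\cC$ until we meet a graph $H$ of maximum degree at most $\Delta$ that satisfies the hypothesis of Lemma \ref{lma:layout}. Find $I$ and a $k$-layout by exhaustive search. The graph $H$, and the time spent finding these objects, depend only on $k$, and do so computably.

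Add isolated vertices to $G$ so that $n\ge|H|^{|H|}$; as $k>2$, this preserves the gap. Construct $G^*$, and put $\tau=n^{E^*}/\aut(H)$. By \eqref{eq:size} we have $|G^*|\le n^{\eta}$, where $\eta$ depends only on $\Delta$, so the whole procedure is an fpt-algorithm.

For yes-instances, the first statement is Lemma \ref{lma:lower}. For no-instances we have $\omega(G)<k/2$, and Proposition \ref{prop:upper} gives
\[
\Emb(H,G^*)<n^{E^*-k+1}\le n^{E^*}/|G^*|^{\alpha}.
\]
Dividing by $\aut(H)$ proves the second statement. Finally, an estimate that is correct to within a factor $|G^*|^{\alpha/2}$ distinguishes the two cases, and $\alpha$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
If $\cC$ has bounded treewidth, apply Theorem \ref{thm:ar}. Otherwise $\cC$ is $\Delta$-wide for any $\Delta\ge3$ that bounds its maximum degree, and we apply Theorem \ref{thm:main}.
\end{proof}

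A class is \emph{hereditary} if it is closed under taking induced subgraphs. For such classes we can discard twins, and we obtain a dichotomy that covers, for example, all hereditary classes of bounded degree and all hereditary classes of line graphs.

\begin{cor}\label{cor:hereditary}
Assume that W[1] differs from randomised FPT. Let $\cC$ be a recursively enumerable hereditary class that does not contain the star $K_{1,t}$, for some $t$. Then \paramcount{Sub}$(\cC)$ admits an FPTRAS if and only if $\cC$ has bounded treewidth.
\end{cor}
\begin{proof}
By Theorem \ref{thm:ar}, we may assume that $\cC$ has unbounded treewidth. If its clique number is unbounded, then it contains all complete graphs, and an FPTRAS would decide \paramdec{Clique}. Otherwise Ramsey's theorem, applied to neighbourhoods, bounds the maximum degree by some $\Delta\ge3$.

Given $H\in\cC$, group its vertices according to their neighbourhoods, and keep one vertex from each group. The resulting induced subgraph $H'$ belongs to $\cC$. It is twin-free, because every neighbourhood in $H$ is a union of groups. Each group of non-isolated vertices has at most $\Delta$ elements, so $\tw(H)+1\le\Delta(\tw(H')+1)$. Hence $\cC$ is $\Delta$-wide, and Theorem \ref{thm:main} applies.
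\end{proof}

\subsubsection*{Sampling}

The same construction shows that it is hard to produce a typical copy of the pattern.

\begin{cor}\label{cor:sampling}
Assume that W[1] differs from randomised FPT, and let $\cC$ be a recursively enumerable $\Delta$-wide class. There is no randomised fpt-algorithm which, given $H\in\cC$ and a graph containing $H$, outputs a copy of $H$ whose distribution is within total variation distance $1/2$ of uniform.
\end{cor}
\begin{proof}
Take $G$, $k$, $H$ and $G^*$ from the proof of Theorem \ref{thm:main}, with $\alpha=1$. Run the supposed sampler on $(H,G^*)$, stopping it if it exceeds its time bound. If it returns a copy of $H$, examine the $\aut(H)$ embeddings onto that copy, and answer yes if one of them has at most $k/2$ broken links. In all other cases answer no.

By Proposition \ref{prop:upper}, we never answer yes when $\omega(G)<k/2$. Suppose that $\omega(G)\ge k$. By Lemma \ref{lma:lower} and Proposition \ref{prop:upper}, the proportion of embeddings with more than $k/2$ broken links is less than $n^{1-k}\le1/4$. At least three quarters of the copies therefore lead to the answer yes, and we give that answer with probability at least $1/4$. Repeating the procedure a constant number of times yields a bounded-error fpt-algorithm for \paramdec{Clique}.
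\end{proof}

\section{Future directions}\label{sec:future}

Theorem \ref{thm:main} restricts the form that any new tractable case of bounded degree could take. If a recursively enumerable class of bounded degree admits an FPTRAS, then under our complexity assumption each of its members has bounded treewidth once the vertices near its twinned vertices are deleted.

We need to keep away from twins for one reason. If a vertex outside $F$ had several sponsors, then the intended embedding would pay its cost several times, while a competing embedding might pay it only once. The two expressions compared at the end of the proof of Lemma \ref{lma:extend} would then no longer match. We expect this to be a limitation of the method.

\begin{conj}
For every recursively enumerable class $\cC$ of bounded maximum degree and unbounded treewidth, approximating \paramcount{Sub}$(\cC)$ to within a constant factor is W[1]-hard.
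\end{conj}

Removing the degree bound appears to need further ideas. We use it to keep the exponent in \eqref{eq:size} constant, and again in Theorem \ref{thm:korhonen}, which fails for graphs of unbounded degree.

Finally, our reduction shows only that a no-instance produces comparatively few copies of the pattern, and not that it produces none. It therefore leaves untouched the decision conjectures of Grohe \cite{Grohe} and Meeks \cite{Meeks}. What it does show is that, for a broad family of patterns, their intended consequence for approximate counting can be proved without them.

\end{document}
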